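# Constant-Delay Enumeration Needs More Than Constant Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enumeration with linear preprocessing and constant delay has two standard definitions. In the class $\mathsf{DelayC}_{\mathsf{lin}}$ the enumeration phase may write to arbitrarily many registers, and in $\mathsf{CD}{\circ}\mathsf{Lin}$ only to constantly many. We prove, without any hypothesis, that these classes differ. They are separated by the problem of listing the products along all paths of a labelled DAG, which Lohrey and Schmid solved with constant delay. For DAGs of size $n$ with at most $n$ paths per source, we show that $\Theta(\log^* n)$ working registers are necessary and sufficient. This yields a strict memory hierarchy within constant delay. We also separate the classes by a fixed first-order query, for which constant memory forces delay $\Omega(\log n/\log\log n)$. The lower bounds hold in the cell-probe model, for every output order and with unlimited preprocessing time.

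## 1 Introduction

A query can have far more answers than the database has tuples. Query evaluation is therefore often split into a *preprocessing phase*, which builds an index, and an *enumeration phase*, which prints the answers without repetition. Since the work of Durand and Grandjean [10], the benchmark for such algorithms has been linear preprocessing and constant delay between answers. This benchmark leaves one resource unspecified: the memory that may be written during the enumeration.

### 1.1 Working memory in enumeration

Two conventions are in use [7, 14, 21]. The class $\mathsf{CD}{\circ}\mathsf{Lin}$ allows a constant number of working registers next to a read-only index. The class $\mathsf{DelayC}_{\mathsf{lin}}$ imposes no restriction. Under the first convention, an enumeration can be suspended or copied in constant time, and any number of users can share one index at constant cost each.

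Free-connex conjunctive queries [4] and MSO-queries with free first-order variables on trees [15] meet the stricter requirement. Other algorithms rely on stacks, output buffers or tables of earlier answers. Kazana [14] compares the two classes, and Carmeli and Kröll [7] ask whether the growing memory of their algorithms for unions of conjunctive queries can be avoided. Removing such memory can be the main difficulty of a result, as in recent work of Amarilli, Dziadek and Segoufin [3]. To our knowledge, it has remained open whether there is *any* problem for which it cannot be removed.

### 1.2 Main results

The main component of the MSO-enumeration algorithm of Lohrey and Schmid [17] lists the products of the edge labels along the paths of a directed acyclic graph (DAG). It has constant delay even if the labels have no inverses. We show that this task separates the two classes.

An input of the problem **PathProducts** consists of a DAG of size $n$, a modulus $q\le n^9$, and an $8\times 8$ matrix over $\mathbb Z/q\mathbb Z$ on every edge. Every source may start at most $n$ source-to-sink paths. (This can be checked in linear time, and other inputs have no answers.) For each source-to-sink path there is one answer, consisting of its number in lexicographic order and the product of its matrices.

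**Theorem 1.1.** *PathProducts can be enumerated with linear preprocessing, constant delay and $O(\log^* n)$ working registers. Every constant-delay algorithm for PathProducts with an index of size $O(n)$ needs $\Omega(\log^* n)$ working registers. In particular,*
$$\mathsf{CD}{\circ}\mathsf{Lin}\subsetneq\mathsf{DelayC}_{\mathsf{lin}}.$$

Since the bounds match, even very slowly growing amounts of memory add power.

**Corollary 1.2.** *Let $f(n)\le\log^* n$ be nondecreasing, unbounded and computable in time $O(n)$. Some problem can be enumerated with linear preprocessing and constant delay using $O(f(n))$ working registers, but not using $o(f(n))$.*

The classes also differ in the usual setting of a fixed query without arithmetic. Over directed graphs with edge relation $E$ and unary predicates $P,P'$, let
$$\varphi(x,y)\;=\;x=y\;\lor\;E(x,y)\;\lor\;\bigl(P(x)\land P'(y)\land\neg\exists a\exists b\,(E(x,a)\land E(a,b)\land E(b,y))\bigr).$$

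**Theorem 1.3.** *The query $\Psi(x,y,x',y')=\varphi(x,y)\land\varphi(x',y')$ is in $\mathsf{DelayC}_{\mathsf{lin}}$ over all databases. If it is enumerated with delay $t$ and $s\ge1$ working registers from an index of size $n\log^{O(1)}n$, then*
$$t\cdot s^4=\Omega(\log n/\log\log n).$$

### 1.3 Proof techniques and novel aspects

The algorithm of [17] precomputes, for every vertex, the product along its rightmost path. Each step of a depth-first search can then print an answer, and a stack of partial products takes the place of inverses. For the upper bound we keep this idea, but store only $O(\log^* n)$ stack entries. The others are recomputed in the background.

The lower bound shows that this much of the stack is unavoidable. We construct a DAG whose path products combine $r$ sums, each exponentially longer than the previous one. Two difficulties arise. The algorithm chooses the output order and may let it depend on the data. Moreover, its registers may hold arbitrary functions of the input, so there need not be a register for each sum.

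We first prove that, in any output order, most paths are soon followed by a path that branches off at each of the scales. Comparing the two answers reveals a sum that is too long to be computed in the elapsed time. We then prove that each of these sums reduces the number of possible memory contents by a polynomial factor. This can happen only $O(s)$ times with $s$ registers.

Both steps use *cell sampling*, a method due to Siegel [22] and Panigrahy, Talwar and Wieder [19], and developed further by Larsen [16]. Cutting a computation into windows and paying for the memory contents at their starts goes back to Borodin and Cook [6]. What is new here is the treatment of a free output order and the addition of the memory requirements across scales.

### 1.4 Further related work

Closest in spirit is a result of Christiani and Pagh [8]. They generate $k$-independent values sequentially in constant time, whereas Siegel's bound excludes constant-time random access in comparable space. We instead compare two kinds of sequential access, and the order is not prescribed.

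Creignou, Durand and Vollmer [9] study memory-bounded enumeration by constant-depth circuits. Amarilli et al. [2] study constant-space Gray codes and prove lower bounds for queue and stack machines. Layered graphs are a standard source of static cell-probe lower bounds [20]. Restoring a stack from a few saved entries is known from space-efficient algorithms [5, 11].

### 1.5 Organisation of the paper

Section 2 fixes the model. Section 3 contains the upper bound, and Section 4 the tools for the lower bounds. Theorem 1.1 and Corollary 1.2 are completed in Section 5, and Theorem 1.3 is proved in Section 6. Section 7 states what remains open.

## 2 Preliminaries

### 2.1 General notations

Let $[k]=\{1,\dots,k\}$. Logarithms are binary unless a base is given. We set $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$, and $\log^* n$ is the least $k$ with $\mathrm{tow}(k)\ge n$. The size of a graph is its number of vertices plus edges. A *full path* of a DAG leads from a source to a sink.

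### 2.2 Expanders

Fix $\lambda=2^{-17}$ and $\Delta=2^{38}$. Let $J$ be the $W\times W$ matrix with all entries $1/W$. A doubly stochastic matrix $A$ is *mixing* if $\|A-J\|\le\lambda$ in the spectral norm. Mixing matrices are closed under products, tensor products and multiplication by permutation matrices.

Friedman [13] proved that, for fixed $\Delta$ and $\varepsilon>0$, all nontrivial eigenvalues of a random simple $\Delta$-regular graph have absolute value at most $2\sqrt{\Delta-1}+\varepsilon$ with probability tending to one. So for every large $W$ there is a simple $\Delta$-regular graph on $[W]$ whose random walk matrix is mixing. We fix one and call it *the expander on $[W]$*.

### 2.3 Enumeration algorithms

Algorithms are deterministic and run on a RAM with registers of $w=\Theta(\log n)$ bits and the usual arithmetic. The *index* is the memory after preprocessing, including the input. The *working registers* are all registers written during the enumeration. Bounds refer to the worst case over inputs of size at most $n$.

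For lower bounds we use only the following consequences of this model.

- The index is an array of $S\ge n$ cells of $w$ bits. An index with scattered addresses can be brought into this form by perfect hashing [12], at a constant factor in space and access time.
- A *configuration* consists of the input size, the program counter, and the addresses and contents of the working registers. With $s$ such registers it is a string of $O(s\log n)$ bits.
- With delay $t$, a fixed procedure takes a configuration, probes at most $t$ index cells, and returns an answer and the next configuration.

We may start this procedure from any string of the right length, aborting it if it exceeds its bounds or prints something malformed. A *run of length $T$* consists of $T$ successive calls and probes at most $tT$ cells. A *window* of length $T$ is a sequence of $T$ consecutive answers in the actual enumeration.

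## 3 Path Enumeration with Few Registers

The upper bound of Theorem 1.1 follows from a statement about arbitrary monoids.

**Theorem 3.1.** *Consider a DAG whose edges are labelled by elements of a monoid. Suppose that path products occupy $O(1)$ registers and can be multiplied in constant time. Suppose also that every source starts at most $L$ full paths, where $L\ge2$ fits in a register. After linear preprocessing, the products of all full paths can be enumerated, one per path, with constant delay and $O(\log^* L)$ working registers.*

The lexicographic number of a full path is a source offset plus a sum of edge offsets, all computable in linear time. It can therefore be carried as an additional component of the monoid.

### 3.1 Preprocessing

We normalise the DAG as in [17, Section 3]. Vertices of outdegree one are bypassed by multiplying labels. Vertices of larger outdegree are replaced by chains of binary vertices, joined by edges with the identity label. Each original source is then represented by a start vertex and an initial factor. We handle the sources one after another.

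Let $|v|$ be the number of paths from $v$ to sinks. We order the children so that $|\mathrm{left}(v)|\le|\mathrm{right}(v)|$. The *spine* of $v$ is the path of right edges from $v$ to a sink. As in [17], we store the product along it.

We add Myers' jump pointers [18] to the forest of right edges. The jump of $v$ is either $\mathrm{right}(v)$ or the vertex reached from $\mathrm{right}(v)$ by two jumps, so the products along all jumps can be computed in linear time. If a condition holds on an initial part of a spine of length $k$, these pointers find the end of that part in $O(\log(k+1))$ steps.

Unfold the DAG from the start vertex into a binary tree and number its leaves from left to right. A node $u$ is represented by its *handle*, which consists of its DAG vertex, the product leading to it, and the number $\mathrm{last}(u)$ of its last leaf. We write $|u|$ for its number of leaves. The handles of its children can be computed in constant time.

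For every leaf number $k$ except the largest, there is a unique inner node $\mathrm{split}(k)$ whose left child has last leaf $k$.

**Lemma 3.2.** *Given the handle of $u$ and a leaf $k\ne\mathrm{last}(u)$ below $u$, the handle of $\mathrm{split}(k)$ can be computed in time $O(\log^2|u|)$ with $O(1)$ registers.*

*Proof.* A node $v$ on the spine of $u$ lies above leaf $k$ if and only if $|v|>\mathrm{last}(u)-k$. We find the last such $v$ in time $O(\log|u|)$. Then $k$ lies below $\mathrm{left}(v)$. If it is the last leaf there, we return $v$. Otherwise we repeat the search from $\mathrm{left}(v)$, which has at most $|u|/2$ leaves. ∎

### 3.2 Enumeration

We first print the product of the last leaf. We then visit the inner nodes in preorder, and at $u$ we print the product of the last leaf of $\mathrm{left}(u)$. With the stored spine products this takes constant time, and every leaf is printed once. An ordinary traversal would keep all pending right children on a stack. We shall omit most of them.

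Let $\theta_k=\mathrm{tow}(k)^3$. An inner node has *class* $k$ if $\theta_k<|u|\le\theta_{k+1}$. A *zone* is a maximal connected set of inner nodes of the same class, and $\mathrm{top}(u)$ is the highest node in the zone of $u$. An inner node is *terminal* if none of its children is in its zone. If $\mathrm{left}(u)$ is in the zone of $u$, then so is $\mathrm{right}(u)$. With every node $u$ we carry the handle of $\mathrm{top}(u)$.

A visit to $u$ proceeds as follows, where $c$ is a large constant.

1. Print the answer belonging to $u$.
2. If $u$ is terminal and $\mathrm{last}(u)\ne\mathrm{last}(\mathrm{top}(u))$, push a *job*. This is a suspended computation of $\mathrm{right}(\mathrm{split}(\mathrm{last}(u)))$, using Lemma 3.2 from $\mathrm{top}(u)$.
3. Perform $c$ computation steps, each on the most recently pushed unfinished job, if there is one. A second stack keeps track of these jobs.
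4. If $\mathrm{left}(u)$ is inner, move to it, first pushing $\mathrm{right}(u)$ unless $\mathrm{left}(u)$ is in the zone of $u$. If only $\mathrm{right}(u)$ is inner, move to it. Otherwise pop an entry and move to the node it provides, or stop if the stack is empty.

*Correctness.* Assume for the moment that jobs are finished when they are popped. Let $u^*$ be the last node on the spine of $u$ that is in the zone of $u$. It is terminal. We claim that, started at $u$, the algorithm visits the inner nodes of this subtree in preorder. Just before the following pop, the only addition to the stack is the job of $u^*$, if there is one. In particular, the top of a zone leaves nothing behind.

We use induction. If $\mathrm{left}(u)$ is in the zone of $u$, then $\mathrm{left}(u)^*$ has a job. It computes $\mathrm{right}(u)$ and is popped when the left subtree is finished. Otherwise $\mathrm{left}(u)$ is a leaf or the top of a zone, and an inner right child is reached directly or through the ordinary push. Finally, either $\mathrm{right}(u)$ is in the zone and $\mathrm{right}(u)^*=u^*$, or $u=u^*$ and the right subtree leaves nothing behind.

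*Memory.* Every stack entry was pushed at the current node or at an ancestor where the path to the current node leaves a zone. Each node pushes at most two entries, and this path meets $O(\log^* L)$ zones.

*Delay.* A job of class $k$ takes $O(\log^2\theta_{k+1})=O(\mathrm{tow}(k)^2)$ steps. Terminal nodes of class $k$ have disjoint subtrees with more than $\theta_k$ leaves each. Hence all jobs pushed in the subtree of $u$ together take
$$\sum_k \frac{|u|}{\theta_k}\,O(\mathrm{tow}(k)^2)=O(|u|)$$
steps. The job of $u$ is popped after $|u|-1\ge|u|/2$ visits. As long as it is unfinished, all work in step 3 goes to jobs from this subtree. For large $c$ it is therefore finished in time. This proves Theorem 3.1. ∎

## 4 Sampling the Index

Our lower bounds follow one pattern. If many short runs yield improbable facts about a random input, then a small part of the index yields more such facts than it can hold.

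### 4.1 Claims and witnesses

Let $X$ be a random vector with independent coordinates, called *variables*, which are partitioned into *layers* of $W$ variables each. Let $I(X)$ be an index with $S$ cells of $w$ bits. Fix integers $T,\ell\ge1$ and $\mu\ge2$, and a real $D\ge1$.

- A set $B$ of variables is *thin* if it has at most $\lambda W$ variables in each layer.
- A *claim* is an event $C$ together with a set of variables that determines it and contains at most $T$ variables per layer. It is *$B$-fresh* if its conditional probability is at most $\mu^{-2}$ for every assignment to $B$.
- A *decoder* is a fixed function that returns a claim when given a set $Z$ of cells, their contents, and one of $\mu$ possible messages. When a decoder described below fails, it returns the trivial claim.
- A *witness* for $X$ consists of a claim $C$ that is true for $X$ and a set $U$ of at most $\ell$ cells. For every $Z\supseteq U$, some message must make the decoder return $C$ from the restriction of $I(X)$ to $Z$.

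We call $X$ *exposed* if it has a nonempty finite family of witnesses, with repetitions allowed, such that for every thin $B$ the fraction of witnesses that are not $B$-fresh is less than $(8D)^{-\ell}$.

**Lemma 4.1.** *Suppose that*
$$D\ge\frac{S\,T\,(w+\log S)}{\lambda W\log\mu},\qquad T\le\lambda W,\qquad 16\ell D\le S.$$
*Then $X$ is exposed with probability at most $2^{-\lambda W/(4T)}$.*

*Proof.* Put $M=\lfloor\lambda W/T\rfloor\ge\lambda W/(2T)$ and $z=\lfloor S/(4D)\rfloor$. The assumptions give $(S2^w)^z\le\mu^{M/2}$ and $z-\ell\ge S/(8D)$.

Let $X$ be exposed. A random set of $z$ cells contains the cells of a given witness with probability at least $((z-\ell)/S)^\ell\ge(8D)^{-\ell}$. So some set $Z$ of $z$ cells serves at least this fraction of the family.

From the witnesses served by $Z$ we choose claims $C_1,\dots,C_M$ in turn. When we choose $C_i$, the set $B$ of variables of the earlier claims is thin. Thus we can take $C_i$ to be $B$-fresh.

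Any fixed sequence of claims with this freshness property is true with probability at most $\mu^{-2M}$. Our sequence is determined by $Z$, its contents and $M$ messages. It is therefore one of at most $\mu^{3M/2}$ sequences, whose list does not depend on $X$. The union bound gives probability at most $\mu^{-M/2}\le 2^{-\lambda W/(4T)}$. ∎

### 4.2 Two-track systems

A *two-track system* of length $H$ and width $W$ has a finite set $\Pi$ of *names* and $2H$ layers of $W$ variables, indexed by $\{+,-\}\times[H]$. Each name $\pi$ selects one variable $v_i^\varepsilon(\pi)$ in each layer $(\varepsilon,i)$. We require that, for uniformly random $\pi$, each *track* $v_1^\varepsilon(\pi),\dots,v_H^\varepsilon(\pi)$ is a Markov chain with uniform start and mixing transition matrices. The two tracks may be dependent.

A name is *$B$-heavy* if, on one of its tracks, at least $H/4$ of its variables lie in $B$. Two names are *separated* if their pairs $(v_i^+,v_i^-)$ differ for every $i$.

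**Lemma 4.2.** *Let $B$ be thin.*

1. *At most $2\cdot8^{-H}|\Pi|$ names are $B$-heavy.*
2. *Any $m^2$ pairwise separated names, none of them $B$-heavy, select at least $mH/2$ distinct variables outside $B$.*

*Proof.* The first part is the usual bound for expander walks [1]. Fix a track and $k=\lceil H/4\rceil$ of its layers. Let $P_1,\dots,P_k$ be the coordinate projections onto $B$ in these layers, and let $A_1,\dots,A_{k-1}$ be the transition matrices between them. We have $\|P_iA_iP_{i+1}\|\le\|P_iJP_{i+1}\|+\lambda\le2\lambda$. So all $k$ variables lie in $B$ with probability
$$\tfrac1W\,\mathbf 1^{\mathsf T}P_1A_1P_2\cdots A_{k-1}P_k\mathbf 1\le\lambda(2\lambda)^{k-1}\le2^{-4H}.$$
There are at most $2\cdot2^H$ choices of a track and layers.

For the second part, let $k_i\le m^2$ count the given names for which both $v_i^+$ and $v_i^-$ lie outside $B$. Then $\sum_ik_i\ge m^2H/2$. These $k_i$ pairs are distinct, so one of the two layers contributes at least $\sqrt{k_i}\ge k_i/m$ variables. Summing over $i$ gives the bound. ∎

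## 5 The Lower Bound for Path Enumeration

We prove the following more precise statement.

**Theorem 5.1.** *For every algorithm with constant delay and an index of linear size there is a constant $c$ with the following property. For all $s\ge1$ and $n_0\ge\mathrm{tow}(cs)$, there is an input of PathProducts that the algorithm does not enumerate correctly within $s$ working registers. This input has size between $n_0$ and $cn_0$, and at most $\mathrm{tow}(cs)$ full paths per source.*

Suppose that the algorithm is correct within $s$ registers on all inputs constructed below, and let $t$ be its delay. These inputs have a common size $n$ and a prime modulus $q\in[n^8,2n^8]$. After multiplying $s$ by a constant, we may assume that there are at most $q^s$ configurations and that $s$ is sufficiently large. All hidden constants depend only on the algorithm.

### 5.1 The graph

Put $m=8s$, $r=8s+1$ and $\alpha=1/(16r)$. Starting with $K_0=1$, define for $j=1,\dots,r$:

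- $T_j=m^2K_{j-1}/\alpha$;
- $H_j$ is the least power of $\Delta$ with $H_j\ge T_j^2$;
- $d_1=H_1$, and $d_j=H_j+\log_\Delta(H_j/H_{j-1})$ for $j\ge2$;
- $K_j=\Delta^{2(d_1+\dots+d_j)}$.

The sequences $T_j$ and $H_j$ are increasing. Let $d=d_1+\dots+d_r$, let $W\ge\Delta^{10d}$ be a power of $\Delta$, and put $W_j=WH_r/H_j$.

The graph has the shape of an hourglass. Its centre is a row of $W$ vertices. Two sides, $+$ and $-$, extend outwards from it, row by row. Each side passes through *stages* $r,r-1,\dots,1$. Stage $j$ starts in a row of $W_j$ vertices and has $d_j$ steps. In each step, every vertex has one outward edge for each letter $a\in\{0,\dots,\Delta-1\}$.

- The first $H_j$ steps are *expander steps*. Each has its own permutation $\rho$ of $[W_j]$. Letter $a$ leads from $v$ to the $a$-th neighbour of $\rho(v)$ in the expander on $[W_j]$, taken in the next row.
- The remaining steps are *tree steps*, in which each vertex has $\Delta$ private children. They increase the width to $W_{j-1}$.

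We direct the edges of side $+$ outwards and those of side $-$ inwards. A full path $\pi$ is given by its centre vertex and the words $u_j^\varepsilon(\pi)$ read outwards in the stages. There are $N=W\Delta^{2d}$ full paths, and at most $\Delta^{2d}$ per source.

Each stage has $\Theta(WH_r)$ vertices, so the size is $n=\Theta(rWH_r)=\Theta(rW_jH_j)$ for every $j$. In particular, $\Delta^{2d}\le n$ and $N\le n^2$. Since $K_j\le 2^{(rK_{j-1})^{O(1)}}$, the choice $W=\Delta^{10d}$ gives $n\le\mathrm{tow}(O(s))$. The size is proportional to $W$. For large $c$ we can therefore choose $W$ so that the size and path bounds of Theorem 5.1 hold.

A full path is *clean* if no other path has the same endpoints.

**Lemma 5.2.** *The permutations can be chosen so that at least $3N/4$ full paths are clean.*

*Proof.* Choose them independently and uniformly. Consider two outward walks on one side that differ in their start vertex or their letters. Different letters at a common vertex lead to different vertices. So the walks can end together only if some expander step takes them from distinct vertices to a common one. Given the earlier steps, this has probability at most $\Delta/(W-1)$. They thus end together with probability at most $\eta=d\Delta/(W-1)$.

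Two full paths with the same centre differ on at least one side. With different centres they differ on both sides, and the sides are independent. A given path therefore fails to be clean with probability at most $\Delta^{2d}\eta+W\Delta^{2d}\eta^2\le1/4$. ∎

We fix such permutations. The *$j$-core* of $\pi$ consists of its centre and the words $u_i^\pm(\pi)$ for $i>j$. It is the middle part of $\pi$ that remains when stages $1,\dots,j$ are removed on both sides. Exactly $K_j$ paths have a given $j$-core. Two paths are *$j$-siblings* if they have the same $j$-core but different $(j-1)$-cores.

### 5.2 The labels

For every expander step, and every vertex in the row where this step starts, we take an independent uniform variable in $\mathbb F_q$. Let $X_j$ be the variables of stage $j$, and let $X=(X_1,\dots,X_r)$.

With the full paths as names, $X_j$ forms a two-track system of length $H_j$ and width $W_j$. Indeed, both kinds of step take the uniform distribution on a row to the uniform distribution on the next row.

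*Clean paths with different $j$-cores are separated in this system.* If they shared a vertex of stage $j$ on both sides, cleanness would force them to agree between these two vertices, and hence on their $j$-cores.

Let $Y_j^\varepsilon(\pi)$ be the sum of the $H_j$ variables selected by $\pi$ in stage $j$ of side $\varepsilon$. For a word $u=a_1a_2\cdots$ put $\langle u\rangle=\sum_ia_i\Delta^{i-1}$, and let $u_0^\varepsilon(\pi)$ be empty. We define
$$F^\varepsilon(\pi)=\sum_{j=1}^r\bigl(1+\langle u^\varepsilon_{j-1}(\pi)\rangle\bigr)\,Y_j^\varepsilon(\pi).\tag{1}$$
As $\Delta^d<q$, all coefficients are nonzero, and different words of the same stage give different coefficients.

These values are entries of a path product. Walking outwards, maintain a row vector $(\mathit{acc},\mathit{prev},\mathit{cur},1)$, initially $(0,0,0,1)$.

- The $i$-th step of a stage, with letter $a$, adds $a\Delta^{i-1}\mathit{prev}$ to $\mathit{acc}$.
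- An expander step also adds the variable of its start vertex to $\mathit{cur}$.
- The last step of a stage then replaces $(\mathit{acc},\mathit{prev},\mathit{cur})$ by $(\mathit{acc}+\mathit{cur},\mathit{cur},0)$.

At the end, $\mathit{acc}=F^\varepsilon(\pi)$. The last operation discards $\mathit{prev}$, so these maps are not all invertible. Let $M_e$ be the $4\times4$ matrix of edge $e$. We label $e$ by $\mathrm{diag}(M_e,\mathrm{Id})$ on side $+$ and by $\mathrm{diag}(\mathrm{Id},M_e^{\mathsf T})$ on side $-$. The answer for $\pi$ then identifies $\pi$ and contains both $F^+(\pi)$ and $F^-(\pi)$.

If $\pi,\pi'$ are $j$-siblings with $j<r$, and $\varepsilon$ is a side on which their stage-$j$ words differ, then (1) gives
$$F^\varepsilon(\pi)-F^\varepsilon(\pi')=\bigl(\langle u_j^\varepsilon(\pi)\rangle-\langle u_j^\varepsilon(\pi')\rangle\bigr)\,Y_{j+1}^\varepsilon(\pi)+\Lambda.\tag{2}$$
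Here $\Lambda$ is a linear form in $X_1,\dots,X_j$ determined by the two paths. So the two answers, together with $X_1,\dots,X_j$, determine $Y_{j+1}^\varepsilon(\pi)$.

We use Lemma 4.1 in the following form.

**Lemma 5.3.** *Fix $j\in[r]$ and the values of all variables outside $X_j$. Fix a decoder for claims about $X_j$, with $T=T_j$, $\ell=tT_j$ and $\mu\ge\lfloor\sqrt q\rfloor$. Then the following event has probability less than $\alpha$: there is a family of at least $\alpha N$ witnesses of which, for every thin $B$, at most $2T_j8^{-H_j}N$ are not $B$-fresh.*

*Proof.* We have $S=O(rW_jH_j)$ and $w+\log S=O(\log\mu)$. Since $r\le1/\alpha\le T_j$ and $H_j=O(T_j^2)$, we can take $D=O(T_j^4)$. The number $T_j\ge s$ is large and $H_j\ge T_j^2$, so
$$2T_j8^{-H_j}/\alpha<(8D)^{-tT_j}.$$
The event therefore implies that $X_j$ is exposed. Finally, $S$ and $W_j$ are at least $W\ge2^{T_j}$. This gives the other two hypotheses of Lemma 4.1 and makes its bound smaller than $\alpha$. ∎

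### 5.3 Siblings appear at every scale

In a depth-first enumeration, a path is typically followed by nearby paths. We show that every algorithm with few registers behaves in this way.

**Lemma 5.4.** *With probability at least $1/2$ over $X$, at least $N/2$ paths $\pi$ have the following property. For every $j\in[r-1]$, the window of length $T_j$ that starts with $\pi$ exists and contains a $j$-sibling of $\pi$.*

*Proof.* Fix $j$. A window of length $T_j$ is *rich* if it contains clean paths with $m^2$ different $j$-cores. We first show that rich windows are rare.

Condition on all variables outside $X_j$. Our decoder receives a configuration as its message, so $\mu=q^s$. It simulates a run of length $T_j$ on the given cells and takes the first $m^2$ clean paths with different $j$-cores. It solves (1) for their sums $Y_j^\pm$ and returns these $2m^2$ equations as its claim. Every rich window gives a witness, consisting of this claim and the cells probed during the window.

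Suppose that none of the $m^2$ paths is $B$-heavy. By Lemma 4.2(2), they select at least $m/4=2s$ distinct variables outside $B$ in one of the $2H_j$ layers. Each equation involves at most one variable of that layer. Once all other variables are fixed, the claim thus prescribes the values of these $2s$ variables. It has conditional probability at most $q^{-2s}$ and is $B$-fresh.

By Lemma 4.2(1), at most $2T_j8^{-H_j}N$ windows contain a $B$-heavy path. Lemma 5.3 now shows that the probability of $\alpha N$ or more rich windows is less than $\alpha$. With probability at least $1-r\alpha\ge1/2$, there are fewer than $\alpha N$ rich windows for every $j$. Assume that this is the case.

For each $j$, the windows whose starts lie in one residue class modulo $T_j$ are disjoint and cover all but $2T_j\le\alpha N$ answers. Choose a class with at most $\alpha N/T_j$ rich windows. Discard the uncovered paths and those in its rich windows. In each of its other windows, discard the last $K_{j-1}$ clean paths with each $j$-core, or all of them if there are fewer. These are at most $m^2K_{j-1}=\alpha T_j$ paths per window. Altogether we discard at most $3\alpha N$ paths for this $j$.

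A clean path that remains is followed within its window by $K_{j-1}$ other paths with the same $j$-core. At most $K_{j-1}-1$ of them share its $(j-1)$-core, so one is a $j$-sibling. At least $(3/4-3r\alpha)N\ge N/2$ clean paths remain for all $j$. ∎

### 5.4 Every scale costs memory

Fix $X$ and a path $\pi$. For $j\in[r-1]$, the *$j$-th guess* of an arbitrary configuration $\sigma$ is defined as follows. The run of length $T_j$ from $\sigma$ must begin with an answer naming $\pi$ and contain an answer naming a $j$-sibling of $\pi$. Otherwise the guess is undefined. Take the first such sibling, and the first side $\varepsilon$ on which the stage-$j$ words differ. The guess is the value of $Y_{j+1}^\varepsilon(\pi)$ obtained by solving (2), using the printed values and the true $X_1,\dots,X_j$.

Let $L_j(\pi)$ be the set of configurations whose first $j$ guesses are defined and correct. Then
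$$L_0(\pi)\supseteq L_1(\pi)\supseteq\dots\supseteq L_{r-1}(\pi),\qquad |L_0(\pi)|\le q^s.$$
The following observation is central. *Given $X_1,\dots,X_j$ and the run of length $T_j$ from $\sigma$, one can decide whether $\sigma\in L_{j-1}(\pi)$ and compute the $j$-th guess of $\sigma$.*

If $\pi$ has the property of Lemma 5.4, then $L_{r-1}(\pi)$ contains the actual configuration from which $\pi$ is printed. As $r-1=8s$, some $j\in[r-1]$ satisfies
$$|L_j(\pi)|\ge q^{-1/8}|L_{j-1}(\pi)|>0.$$
Take a uniformly random linear order $\prec$ on all configurations. The expected position of the first element of $L_j(\pi)$ within $L_{j-1}(\pi)$ is
$$\frac{|L_{j-1}(\pi)|+1}{|L_j(\pi)|+1}\le q^{1/8}.$$

Call $\pi$ *$j$-cheap* if $L_j(\pi)$ is nonempty and this position is at most $2q^{1/8}$. By Lemma 5.4 and Markov's inequality, a random triple $(X,\pi,\prec)$ makes $\pi$ cheap for some $j$ with probability at least $1/8$. By averaging, we can fix $j$, the order $\prec$ and all variables outside $X_{j+1}$ so that a random pair $(X_{j+1},\pi)$ makes $\pi$ $j$-cheap with probability at least $1/(8r)=2\alpha$. Hence
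$$\Pr_{X_{j+1}}\bigl[\text{at least }\alpha N\text{ paths are }j\text{-cheap}\bigr]\ge\alpha.\tag{3}$$

We now define a decoder for stage $j+1$. A message is a pair $(\pi,k)$ with $k\le2q^{1/8}$. There are at most $2n^2q^{1/8}\le\mu:=\lfloor\sqrt q\rfloor$ messages. The decoder lists, in the order $\prec$, all configurations in $L_{j-1}(\pi)$ whose run of length $T_j$ probes only the given cells. By the observation above, it can compute this list. It takes the $k$-th configuration and claims that $Y_{j+1}^\varepsilon(\pi)$ equals the $j$-th guess of this configuration.

Let $\pi$ be $j$-cheap, let $\sigma$ be the first element of $L_j(\pi)$, and let $U$ be the cells probed by its run of length $T_j$. Then $|U|\le tT_{j+1}$. For every $Z\supseteq U$, the decoder's list is a sublist of $L_{j-1}(\pi)$ that contains $\sigma$. So $\sigma$ has position at most $2q^{1/8}$ in it, and $\pi$ gives a witness.

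If $\pi$ is not $B$-heavy, the claimed sum contains a variable outside $B$. The claim then has conditional probability $1/q\le\mu^{-2}$ and is $B$-fresh. By Lemma 4.2(1), at most $2\cdot8^{-H_{j+1}}N$ of the witnesses are not $B$-fresh. Thus (3) contradicts Lemma 5.3 for stage $j+1$. This proves Theorem 5.1. ∎

*Proof of Theorem 1.1.* The upper bound is Theorem 3.1 with $L=n$. For the lower bound, apply Theorem 5.1 with $n_0=\lfloor n/c\rfloor$ and $s=\lfloor(\log^*n_0-1)/c\rfloor$. ∎

*Proof of Corollary 1.2.* Restrict PathProducts to inputs with at most $\min\{n,\mathrm{tow}(f(n))\}$ full paths per source. This can be tested in linear time, and Theorem 3.1 gives the upper bound. Since $f\le\log^*$, we have $f(cn_0)=f(n_0)$ for infinitely many $n_0$. For large such $n_0$, Theorem 5.1 gives an admissible input of size $n\in[n_0,cn_0]$ that requires more than $\lfloor(f(n)-1)/c\rfloor$ registers. ∎

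## 6 A Separation by a First-Order Query

In this section we prove Theorem 1.3. Let $R$ be the set of answers to $\varphi$, and let $R_0\subseteq R$ consist of the edges and the diagonal pairs. The task is to enumerate $R\times R$.

### 6.1 The upper bound

We use easy answers to gain time, as in [7]. The set $R_0$ has size $\Theta(n)$ and is listed during preprocessing. The set $R\setminus R_0$ can be computed in time $O(n^2)$, by three rounds of graph search from every vertex. We do this in the background while printing $R_0\times R_0$. The remaining answers are then printed from the two stored lists with constant delay.

### 6.2 The databases

Let $W$ be large and $H=\lfloor\frac12\log_\Delta W\rfloor$. Let $\Omega$ be the set of walks $x=x_1\cdots x_H$ in the expander on $[W]$, so $|\Omega|=W\Delta^{H-1}$. For a permutation $\rho$ of $\Omega$, put $x^+=x$ and $x^-=\rho(x)$.

Choose $\rho$ at random and fix $x$ and $i$. Fewer than $\Delta^H$ other walks $y$ have $y_i^+=x_i^+$, and each also has $y_i^-=x_i^-$ with probability at most $1/W$. Since $H\Delta^H/W\le1/4$, we can fix $\rho$ and a set $\Omega'\subseteq\Omega$ with $|\Omega'|\ge3|\Omega|/4$ such that $x\mapsto(x_i^+,x_i^-)$ is injective on $\Omega'$ for every $i$.

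Take independent uniform bits $X[\varepsilon,i,a,b]$ for $\varepsilon\in\{+,-\}$, $i\in[H]$ and $a,b\in[W]$. A name $(x,y)\in\Omega^2$ selects the bits $X[\varepsilon,i,x_i^\varepsilon,y_i^\varepsilon]$. This is a two-track system of width $W^2$, because each track is a walk in the tensor square of the expander. Distinct names in $\Omega'\times\Omega'$ are separated.

The vertices of the database are two copies $P,P'$ of $\Omega'$ and two copies of $\{+,-\}\times[H]\times[W]$, the second written with a prime. Its edges are:

- $x\to(\varepsilon,i,x_i^\varepsilon)$ for $x\in P$;
- $(\varepsilon,i,a)\to(\varepsilon,i,b)'$ whenever $X[\varepsilon,i,a,b]=1$;
- $(\varepsilon,i,y_i^\varepsilon)'\to y$ for $y\in P'$.

Then $R\setminus R_0$ consists of the names in $\Omega'\times\Omega'$ whose $2H$ bits are all zero. Given $n$, we take the largest $W$ for which all these databases have size at most $n$. Thus $n=\Theta(HW^2)$ and $H=\Theta(\log n)$.

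### 6.3 The lower bound

Let configurations have $\beta=O(s\log n)$ bits. Put $\mu=2^\beta$, $m=\lceil4\beta/H\rceil=O(s)$ and $T=m^4$. Suppose, for a contradiction, that $tT\le\gamma\log n/\log\log n$ for a sufficiently small constant $\gamma>0$.

The fraction of $\Omega'\times\Omega'$ that lies in $R$ has expectation $4^{-H}$. With probability at least $4^{-H}/2$ it is therefore at least $4^{-H}/2$, and then
$$|R|\ge4^{-H}|\Omega|^2/4.\tag{4}$$
We show that every $X$ satisfying (4) is exposed.

The decoder receives a configuration and simulates a run of length $T$. It takes the first $m^2$ distinct pairs from $P\times P'$ that occur as components of the printed answers, and claims that all their bits are zero. A window of length $T$ contains $m^4$ distinct elements of $R\times R$, so it involves at least $m^2$ elements of $R$. Every window that avoids $R_0$ therefore gives a witness with $\ell=tT$.

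An element of $R$ occurs in at most $2|R|$ answers, and hence in at most $2T|R|$ windows. For large $n$, (4) gives $|R_0|\le n\le2^{-H}|R|$. So at least $|R|^2/2$ of the $|R|^2-T+1$ windows avoid $R_0$.

Let $B$ be thin. If such a window contains no $B$-heavy name, then by Lemma 4.2(2) its claim fixes at least $mH/2\ge2\beta$ bits outside $B$. It is thus $B$-fresh. By Lemma 4.2(1) and (4), there are at most $2\cdot8^{-H}|\Omega|^2\le8\cdot2^{-H}|R|$ heavy names. The fraction of witnesses that are not $B$-fresh is therefore at most $32T\,2^{-H}$.

The layers have width $W^2$ and $S=n\log^{O(1)}n$. Hence the hypotheses of Lemma 4.1 hold with some $D=\log^{O(1)}n$. For small $\gamma$ we have $32T\,2^{-H}<(8D)^{-tT}$, so $X$ is exposed. But Lemma 4.1 bounds the probability of exposure by $2^{-\lambda W^2/(4T)}<4^{-H}/2$, a contradiction. Thus $tm^4=\Omega(\log n/\log\log n)$, which proves Theorem 1.3. ∎

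## 7 Conclusions

The two definitions of constant-delay enumeration differ, even for a fixed first-order query. For PathProducts the required memory is $\Theta(\log^* n)$ registers.

Our query uses negation in an essential way: each nontrivial answer asserts the absence of many tuples. We therefore do not resolve the question of Carmeli and Kröll for unions of conjunctive queries, whose answers have witnesses of constant size. We also expect that $\Psi$ needs much more memory than Theorem 1.3 shows. Our sampling argument stops working once a window makes more than logarithmically many probes, so a polynomial memory bound would need a different method.

## References

1. M. Ajtai, J. Komlós, E. Szemerédi. Deterministic simulation in LOGSPACE. STOC 1987.
2. A. Amarilli, C. David, N. Francis, V. Marsault, M. Monet, Y. Strozecki. Gray codes with constant delay and constant auxiliary space. ICALP 2026.
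3. A. Amarilli, S. Dziadek, L. Segoufin. Constant-time dynamic enumeration of word infixes in a regular language. arXiv:2602.14748, 2026.
4. G. Bagan, A. Durand, E. Grandjean. On acyclic conjunctive queries and constant delay enumeration. CSL 2007.
5. L. Barba, M. Korman, S. Langerman, K. Sadakane, R. I. Silveira. Space-time trade-offs for stack-based algorithms. *Algorithmica* 72, 2015.
6. A. Borodin, S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11, 1982.
7. N. Carmeli, M. Kröll. On the enumeration complexity of unions of conjunctive queries. *ACM Trans. Database Syst.* 46, 2021.
8. T. Christiani, R. Pagh. Generating $k$-independent variables in constant time. FOCS 2014.
9. N. Creignou, A. Durand, H. Vollmer. Enumeration classes defined by circuits. *ACM Trans. Comput. Theory*, 2025.
10. A. Durand, E. Grandjean. First-order queries on structures of bounded degree are computable with constant delay. *ACM Trans. Comput. Log.* 8, 2007.
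11. A. Elmasry, T. Hagerup, F. Kammer. Space-efficient basic graph algorithms. STACS 2015.
12. M. L. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31, 1984.
13. J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* 195, 2008.
14. W. Kazana. *Query evaluation with constant delay.* PhD thesis, ENS Cachan, 2013.
15. W. Kazana, L. Segoufin. Enumeration of monadic second-order queries on trees. *ACM Trans. Comput. Log.* 14, 2013.
16. K. G. Larsen. Higher cell probe lower bounds for evaluating polynomials. FOCS 2012.
17. M. Lohrey, M. L. Schmid. MSO-enumeration over SLP-compressed unranked forests. *TheoretiCS*, Article 6, 2026. arXiv:2403.03067.
18. E. W. Myers. An applicative random-access stack. *Inform. Process. Lett.* 17, 1983.
19. R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
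20. M. Pătraşcu. Unifying the landscape of cell-probe lower bounds. *SIAM J. Comput.* 40, 2011.
21. L. Segoufin. Enumerating with constant delay the answers to a query. ICDT 2013.
22. A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.* 33, 2004.
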